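\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{RefTheorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Isolated fixed points in nonnegative curvature]
{On isometric circle actions with isolated fixed points in nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a circle act isometrically on a complete $2n$-dimensional manifold of nonnegative sectional curvature. We prove that at most $2^n$ isolated fixed points have weights lying off a finite set of hyperplanes which depends only on $n$. This is the sharp bound predicted by Bott's conjecture. Similar sharp bounds hold for all compact groups, including finite ones.
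\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected Riemannian manifold. We say that $M$ is {\bf nonnegatively curved} if all its sectional curvatures are nonnegative. Suppose that $M$ has dimension $2n$, and that a circle acts on it by isometries. The tangent space at an isolated fixed point is a sum of $n$ planes, which the circle rotates at nonzero integer speeds $w_1,\ldots,w_n$, called the {\bf weights}. When $M$ is compact and the fixed set is finite, the number of fixed points is the Euler characteristic $\chi(M)$.

Bott's conjecture \cite{GH} asserts that a compact, simply connected, nonnegatively curved manifold is rationally elliptic. Such a manifold would satisfy $\chi(M)\leq 2^n$ (see \cite[\S 32]{FHT}), with equality for $(S^2)^n$. One is thus led to ask whether an isometric circle action in nonnegative curvature has at most $2^n$ isolated fixed points.

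In dimension four the answer is yes. This was shown by Kleiner \cite{K} and by Searle and Yang \cite{SY}, following Hsiang and Kleiner \cite{HK}. In arbitrary dimension, Perelman adapted a volume argument of Danzer and Gr\"unbaum \cite{DG} to show that a nonnegatively curved Alexandrov space of dimension $d$ has at most $2^d$ extremal points (see \cite[Theorem 1.6]{L} and \cite{KLP}). Applied to orbit spaces, his theorem gives the following.

\begin{RefTheorem}[Perelman]\label{perelman}
An effective isometric action of an $r$-dimensional torus on a compact, connected, nonnegatively curved manifold of dimension $m$ has at most $2^{m-r}$ isolated fixed points.
\end{RefTheorem}

For a circle this gives $2^{2n-1}$, roughly the square of the expected number. It gives $2^n$ only when the torus has the largest possible dimension $n$; the simply connected manifolds with such an action and a fixed point were classified by Wiemeler \cite{W}.

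We prove that a single circle already suffices for the bound $2^n$, provided that its weights avoid finitely many hyperplanes. Given a positive integer $H$, call an isolated fixed point {\bf $H$-generic} if $a_1w_1+\cdots+a_nw_n\neq 0$ for every nonzero integer vector $a$ with $\max|a_j|\leq H$. Put
$$H_m=2^{100\,m\,4^m}.$$

\begin{Theorem}\label{main}
Let a circle act isometrically on a complete, connected, nonnegatively curved manifold $M$ of dimension $2n$. Then at most $2^n$ of the isolated fixed points are $H_{2n}$-generic. In particular, if $M$ is compact and every fixed point is isolated and $H_{2n}$-generic, then $\chi(M)\leq 2^n$.
\end{Theorem}

The constant $H_{2n}$ is very large, but it does not depend on the manifold, the metric or the action. No volume bound or upper curvature bound is assumed. The proportion of weight vectors in $\{1,\ldots,W\}^n$ which fail to be $H$-generic is at most $(2H+1)^n/W$, so almost all weights are covered. We do not settle the question for the remaining weights; see Remark \ref{limits}.

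Theorem \ref{main} is a special case of a statement about a compact Lie group $G$, possibly finite, acting by isometries. Say that a fixed point $p$ has {\bf $H$-rank at least $r$} if there is a closed subgroup $A\subset G$ and an $A$-invariant subspace of $T_pM$, isometric to $\C^r$, on which $A$ acts diagonally by characters $\chi_1,\ldots,\chi_r$ such that
\begin{equation}\label{independent}
\chi_1^{a_1}\cdots\chi_r^{a_r}\neq 1
\quad\text{for all } a\in\Z^r \text{ with } 0<\max|a_j|\leq H.
\end{equation}
This condition becomes weaker as $H$ decreases.

\begin{Theorem}\label{general}
Let a compact Lie group act isometrically on a complete, connected, nonnegatively curved manifold of dimension $m$. Let $k$ be the number of isolated fixed points of $H$-rank at least $r$, where $0\leq r\leq m$.
\begin{enumerate}
\item If $H\geq H_m$, then $k\leq 2^{m-r}$.
\item If $0<\epsilon\leq 1$ and $H\geq (4000\,m/\epsilon^2)^{11/\epsilon}$, then $k\leq 2^{(1+\epsilon)(m-r)}$.
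\end{enumerate}
\end{Theorem}

The first part contains Theorem \ref{perelman}. The second shows that the exponent is nearly optimal as soon as relations of size polynomial in $m$ are excluded. Theorems \ref{main} and \ref{general} are proved in Section 3.

\begin{Remark}\label{sharp}
The bound $2^{m-r}$ is attained for every $H$ and every $r\leq m/2$. Take the product of $(S^2)^r$ with a flat torus of dimension $m-2r$. Let $S^1$ rotate the spheres with weights $1,(H+1),\ldots,(H+1)^{r-1}$, and let $\Z/2$ act on the flat torus by $-1$. Then $S^1\times\Z/2$ has $2^{m-r}$ fixed points, all of $H$-rank at least $r$. The case $m=2r$ shows that Theorem \ref{main} is sharp.
\end{Remark}

The orbit space in Theorem \ref{main} has dimension $2n-1$, and this is all that the volume argument sees. At a generic fixed point, however, the circle is nearly dense in an $n$-torus, so the orbit space looks $n$-dimensional there at finite resolution. One might try to let $H$ tend to infinity and apply Perelman's theorem to a limit space. The difficulty is that the distances between fixed points may have wildly different sizes, so that the fixed points merge in the limit. The next theorem deals with all these scales at once.

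\begin{Theorem}\label{packing}
Let a compact Lie group $G$ act isometrically on a complete, connected, nonnegatively curved manifold $M$, and let $S$ be a finite set of $k\geq 2$ isolated fixed points. Let $L\geq 3$ be an integer, and put $J=\lceil L\log_2k\rceil$. Then there is a point $p\in S$ such that the unit ball of $T_pM$ contains $k^L$ vectors whose $G$-orbits are at mutual distance at least
$$\frac{2^{-L}}{48\,LJ}.$$
\end{Theorem}

To prove this, we build a large set of well separated orbits by repeatedly contracting towards fixed points. Each contraction uses only those fixed points which lie near $p$ and can be told apart at the current scale. A counting argument on trees shows that, for a suitable $p$, the gains from the different scales multiply to at least $k^L$. The details occupy Section 4.

In Section 5 we apply Theorem \ref{general} to finite groups, where it gives results with no hypothesis on the weights. For example, a finite group acting effectively with more than $2^{m-1}$ isolated fixed points has order bounded in terms of $m$ (Corollary \ref{finite}). Bounds on the Euler characteristic under large finite symmetry were obtained in dimension four by Yang \cite{Y} and Hicks \cite{Hi}.

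\section{Comparison Geometry}

This section collects the geometric input. Throughout, $M$ is complete, connected and nonnegatively curved, $d$ is its distance function, and $G$ is a compact Lie group acting by isometries. The distance between orbits is
$$D(x,y)=\min_{g\in G}d(gx,y).$$
All balls are closed. A {\bf segment} is a minimal geodesic $t\mapsto\alpha_t$, parametrized by $[0,1]$ at constant speed.

We use two standard forms of Toponogov's theorem (see \cite{CE,KLP}).

\begin{RefTheorem}[Toponogov]
If $t\mapsto\exp_p(tu)$ and $t\mapsto\exp_p(tv)$ are segments, then
\begin{equation}\label{hinge}
d(\exp_pu,\exp_pv)\leq|u-v|.
\end{equation}
If $\alpha$ is a segment, $y\in M$ and $0\leq t\leq 1$, then
\begin{equation}\label{side}
d(y,\alpha_t)^2\geq(1-t)\,d(y,\alpha_0)^2+t\,d(y,\alpha_1)^2-t(1-t)\,d(\alpha_0,\alpha_1)^2.
\end{equation}
\end{RefTheorem}

Given segments $\alpha$ and $\beta$, apply \eqref{side} to $\alpha$ with $y=\beta_t$, and then to $\beta$ with $y=\alpha_0$ and $y=\alpha_1$. This gives
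\begin{equation}\label{two}
d(\alpha_t,\beta_t)^2\geq(1-t)^2d(\alpha_0,\beta_0)^2+t^2d(\alpha_1,\beta_1)^2+t(1-t)E,
\end{equation}
where
$$E=d(\alpha_1,\beta_0)^2-d(\alpha_1,\alpha_0)^2+d(\beta_1,\alpha_0)^2-d(\beta_1,\beta_0)^2.$$

The following observation underlies the arguments of Danzer--Gr\"unbaum and Perelman.

\begin{Lemma}\label{midpoint}
Let $p$ and $q$ be isolated fixed points, and let $z$ be the midpoint of a segment starting at $p$. Then $d(z,q)\geq d(z,p)$.
\end{Lemma}

\begin{proof}
Let $x$ be the other end of the segment. Let $u,v\in T_qM$ be the initial velocities of segments from $q$ to $p$ and to $x$. Since $q$ is isolated, $G$ fixes no nonzero vector in $T_qM$. The average of $\langle gu,v\rangle$ over $G$ is therefore zero, and so $\langle gu,v\rangle\geq 0$ for some $g$. The vector $gu$ is again the initial velocity of a segment from $q$ to $p$. By \eqref{hinge},
$$d(p,x)^2\leq|gu-v|^2\leq d(q,p)^2+d(q,x)^2.$$
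Now \eqref{side} with $t=1/2$ gives
$$d(q,z)^2\geq\tfrac12\,d(p,x)^2-\tfrac14\,d(p,x)^2=d(p,z)^2.\qedhere$$
\end{proof}

Fix a number $\lambda$ with $0<\lambda<1/2$. For each isolated fixed point $p$ and each $x\in M$, choose a segment $\alpha$ from $p$ to $x$, and put $h_p(x)=\alpha_\lambda$. Thus $d(p,h_p(x))=\lambda\,d(p,x)$. We do not need $h_p$ to be continuous or equivariant.

\begin{Proposition}\label{contract}
Let $p$ and $q$ be isolated fixed points. For all $x,y\in M$,
$$D(h_p(x),h_p(y))\geq\lambda\,D(x,y)$$
and
$$D(h_p(x),h_q(y))\geq(1-2\lambda)\,d(p,q).$$
\end{Proposition}

\begin{proof}
Let $g\in G$, and let $\alpha$ be the image under $g$ of the chosen segment from $p$ to $x$. Then $\alpha$ is a segment from $p$ to $gx$, and $\alpha_\lambda=g\,h_p(x)$.

For the first inequality, let $\beta$ be the chosen segment from $p$ to $y$. Since $\alpha_0=\beta_0$, we have $E=0$ in \eqref{two}. Hence
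$$d(g\,h_p(x),h_p(y))\geq\lambda\,d(gx,y)\geq\lambda\,D(x,y).$$

For the second, let $\beta$ be the chosen segment from $q$ to $y$. Apply \eqref{two} to the first halves of $\alpha$ and $\beta$, with $t=2\lambda$. For these half segments
$$E=\bigl(d(\alpha_{1/2},q)^2-d(\alpha_{1/2},p)^2\bigr)+\bigl(d(\beta_{1/2},p)^2-d(\beta_{1/2},q)^2\bigr),$$
which is nonnegative by Lemma \ref{midpoint}. Hence
$$d(g\,h_p(x),h_q(y))\geq(1-2\lambda)\,d(p,q).$$
In both cases, take the minimum over $g$.
\end{proof}

\section{Counting Fixed Points: Proof of Theorems \ref{main} and \ref{general}}

Theorem \ref{main} is the case $G=S^1$, $m=2n$, $r=n$ of the first part of Theorem \ref{general}. We deduce Theorem \ref{general} from Theorem \ref{packing}, whose proof does not use this section.

Call a subset of a metric space {\bf $\delta$-separated} if any two of its points are at distance at least $\delta$. Comparing volumes shows that a $\delta$-separated subset of the unit ball of $\R^l$ has at most $(1+2/\delta)^l$ points. So for any finite set of $k\geq 2$ isolated fixed points, Theorem \ref{packing} gives
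$$k^L\leq(144\,LJ\,2^L)^m.$$
Taking $L$-th roots and letting $L\to\infty$, we recover Perelman's bound
\begin{equation}\label{crude}
k\leq 2^m.
\end{equation}
This settles the case $r=0$. No point has $H$-rank at least $r$ when $2r>m$, so we may assume that $1\leq r\leq m/2$. In particular $m\geq 2$. Both parts of Theorem \ref{general} follow from the next statement.

\begin{Proposition}\label{estimate}
Let $0<\epsilon\leq1$, and let $L$ be a positive integer such that
\begin{equation}\label{large}
240\,mL^2\leq 2^{\epsilon L}.
\end{equation}
Then at most $2^{(1+\epsilon)(m-r)}$ isolated fixed points have $2^{5L}$-rank at least $r$.
\end{Proposition}

For the first part of Theorem \ref{general}, take $\epsilon=4^{-m}$ and $L=20\,m\,4^m$, so that $2^{5L}=H_m$. Condition \eqref{large} reads $96000\,m^3\leq 2^{16m}$, which holds for $m\geq2$. Since $2^x\leq 1+x$ for $0\leq x\leq 1$, we obtain
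$$k\leq 2^{m-r}\,2^{\epsilon m}\leq 2^{m-r}(1+m4^{-m})<2^{m-r}+1.$$
As $k$ is an integer, $k\leq 2^{m-r}$.

For the second part, put $B=3840\,m/\epsilon^2$ and $L=\lceil(2/\epsilon)\log_2B\rceil$. The inequality $\epsilon L/4\leq 2^{\epsilon L/4}$ gives
$$240\,mL^2\leq B\,2^{\epsilon L/2}\leq 2^{\epsilon L},$$
so \eqref{large} holds. Moreover $2^{5L}\leq 32\,B^{10/\epsilon}\leq B^{11/\epsilon}\leq H$, and the second part follows.

We are left with Proposition \ref{estimate}. Its proof needs a quantitative form of Kronecker's theorem, which we obtain by averaging a positive kernel, as in \cite{BJ}.

\begin{Lemma}\label{kronecker}
Let $p$ be a fixed point of $H$-rank at least $r$, and put
$$\eta=\sqrt{4r\ln(2H+1)/H}.$$
There is a subspace $V\subset T_pM$ of dimension $m-r$ such that every $G$-orbit in the unit ball of $T_pM$ contains a vector within distance $\eta$ of $V$.
\end{Lemma}

\begin{proof}
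Let $A$ and $\chi_1,\ldots,\chi_r$ be as in \eqref{independent}. Write $T_pM=\C^r\oplus U$, where $U$ is the orthogonal complement of $\C^r$, and set $V=\R^r\oplus U$.

Let $v=(v_1,\ldots,v_r,u)$ lie in the unit ball. Choose complex numbers $\zeta_j$ of modulus one such that $\zeta_jv_j$ is real. For $g\in A$, define
$$K(g)=\prod_{j=1}^r\left|\frac{1+\bar\zeta_j\chi_j(g)}{2}\right|^{2H}
=\prod_{j=1}^r\left(1-\frac{|\chi_j(g)-\zeta_j|^2}{4}\right)^{H}.$$
Expanding the first product expresses $K$ as a linear combination of the characters $\chi_1^{a_1}\cdots\chi_r^{a_r}$ with $\max|a_j|\leq H$. By \eqref{independent}, only the term $a=0$ contributes to the average of $K$ over $A$. This average is therefore
$$\left(4^{-H}\binom{2H}{H}\right)^r\geq(2H+1)^{-r}.$$
Choose $g\in A$ with $K(g)\geq(2H+1)^{-r}$. Applying $1-x\leq e^{-x}$ to the second product, we find that $\sum_j|\chi_j(g)-\zeta_j|^2\leq\eta^2$. Hence $gv$ is within distance $\eta$ of the vector $(\zeta_1v_1,\ldots,\zeta_rv_r,gu)$, which lies in $V$.
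\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
Let $S$ be the set of isolated fixed points of $2^{5L}$-rank at least $r$, and let $k=|S|$. We may assume that $k\geq 2$. By \eqref{large} we have $L\geq3$, and by \eqref{crude} we have $J\leq mL$. Put
$$\delta=\frac{2^{-L}}{48\,mL^2}.$$
Theorem \ref{packing} provides a point $p\in S$ and $k^L$ orbits in the unit ball of $T_pM$ at mutual distance at least $\delta$. By \eqref{large},
\begin{equation}\label{delta}
5/\delta\leq 2^{(1+\epsilon)L}\leq 4^L.
\end{equation}

Apply Lemma \ref{kronecker} at $p$ with $H=2^{5L}$. Since $2r\leq m$ and $\ln(2H+1)\leq 5L$, condition \eqref{large} gives
$$\eta^2\leq 10\,mL\,2^{-5L}\leq 2^{-4L}.$$
So $\eta\leq 4^{-L}\leq\delta/4$, by \eqref{delta}.

In each of the $k^L$ orbits choose a vector within distance $\delta/4$ of $V$, and project it orthogonally to $V$. The projections are $k^L$ distinct points, and they form a $(\delta/2)$-separated subset of the unit ball of $V$. Therefore
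$$k^L\leq(1+4/\delta)^{m-r}\leq(5/\delta)^{m-r}\leq 2^{(1+\epsilon)(m-r)L}.\qedhere$$
\end{proof}

\begin{Remark}\label{limits}
For a semifree circle action all weights are $\pm1$, and $T_pM/S^1$ is the cone over $\C P^{n-1}$. This cone does not look lower-dimensional at the resolution of Theorem \ref{packing}, and our argument gives nothing better than $2^{2n-1}$. In particular, we do not know whether such an action on a nonnegatively curved six-manifold can have more than eight isolated fixed points.
\end{Remark}

\section{Packing the Tangent Space: Proof of Theorem \ref{packing}}

Let $S$, $k$, $L$ and $J$ be as in Theorem \ref{packing}. Put
$$\lambda=\frac12\left(1-\frac1L\right),\qquad\theta=\lambda^L,\qquad c=(1-2\lambda)\,\theta.$$
Since $L\geq3$, we have $1/3\leq\lambda<1/2$ and $(1-1/L)^L\geq 1/4$. Hence
\begin{equation}\label{cbound}
c\geq\frac{2^{-L}}{4L}.
\end{equation}
We use the maps $h_q$ of Section 2 with this value of $\lambda$.

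For $p\in S$ and $s\in\Z$, let $Q(p,s)$ be the largest size of a $\theta\lambda^s$-separated subset of $S\cap B(p,3\lambda^s)$. Then $Q(p,s)\geq1$. Equality holds when $\theta\lambda^s$ exceeds the diameter of $S$, and when $B(p,3\lambda^s)$ contains no point of $S$ other than $p$. Thus $Q(p,s)=1$ for all but finitely many $s$.

\begin{Proposition}\label{center}
There is a point $p\in S$ such that
$$\prod_{s\in\Z}Q(p,s)\geq k^L.$$
\end{Proposition}

We first show how this implies Theorem \ref{packing}. Fix such a point $p$. By an {\bf $(R,s)$-packing} we mean a finite set $X\subset B(p,R\lambda^s)$ such that $D(x,y)\geq c\lambda^s$ for all distinct $x,y\in X$. For example, $\{p\}$ is a $(0,s)$-packing for every $s$.

\begin{Lemma}\label{step}
Suppose that there is an $(R,s)$-packing with $N$ points. Then
\begin{enumerate}
\item there is an $(R,s+1)$-packing with $N$ points, and
\item there is an $(R+12,s+1)$-packing with $Q(p,s)\,N$ points.
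\end{enumerate}
\end{Lemma}

\begin{proof}
Let $X$ be the given packing. By the first inequality of Proposition \ref{contract}, the set $h_p(X)$ proves (1).

For (2), choose a $\theta\lambda^s$-separated set $Y\subset S\cap B(p,3\lambda^s)$ with $Q(p,s)$ points. Consider the points $h_q(x)$, for $(q,x)\in Y\times X$. If $x\neq x'$, Proposition \ref{contract} gives
$$D(h_q(x),h_q(x'))\geq c\lambda^{s+1}.$$
If $q\neq q'$, then for any $x,x'\in X$ it gives
$$D(h_q(x),h_{q'}(x'))\geq(1-2\lambda)\,\theta\lambda^s=c\lambda^s\geq c\lambda^{s+1}.$$
In particular these $Q(p,s)\,N$ points are distinct. Finally,
\begin{align*}
d(p,h_q(x))&\leq d(p,q)+\lambda\,d(q,x)\\
&\leq 3\lambda^s+(3+R)\lambda^{s+1}\leq(R+12)\lambda^{s+1},
\end{align*}
because $\lambda\geq1/3$.
\end{proof}

List the integers $s$ with $Q(p,s)\geq2$ in increasing order as $s_1,s_2,\ldots$. By Proposition \ref{center}, there is a least $i$ such that
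$$Q(p,s_1)\cdots Q(p,s_i)\geq k^L.$$
Each factor is at least $2$, and $2^J\geq k^L$; so $i\leq J$.

Start with the $(0,s_1)$-packing $\{p\}$, and apply Lemma \ref{step} for $s=s_1,s_1+1,\ldots,s_i$ in turn. Use part (2) when $s$ is one of $s_1,\ldots,s_i$, and part (1) otherwise. The number $R$ increases only $i$ times, however far apart the scales may be. We end with a $(12J,s)$-packing $X$ having at least $k^L$ points, where $s=s_i+1$.

For each $x\in X$, let $v_x\in T_pM$ be the initial velocity of a segment from $p$ to $x$. Then $|v_x|\leq 12J\lambda^s$. For distinct $x,y\in X$ and any $g\in G$, inequality \eqref{hinge} gives
$$|gv_x-v_y|\geq d(gx,y)\geq c\lambda^s.$$
The vectors $v_x/(12J\lambda^s)$ therefore lie in the unit ball, and their orbits are at mutual distance at least $c/(12J)$. In view of \eqref{cbound}, this is the assertion of Theorem \ref{packing}.

We still owe the proof of Proposition \ref{center}. It concerns only the finite metric space $S$. We sort the scales by their residue modulo $L$, and for each residue we use Kraft's equality for the leaves of a tree (see \cite[Chapter 5]{CT}).

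\begin{Lemma}\label{tree}
For each integer $a$,
$$\prod_{p\in S}\ \prod_{j\in\Z}Q(p,a+jL)\geq k^k.$$
\end{Lemma}

\begin{proof}
Put $t_j=\lambda^{a+jL}$, so that $t_{j+1}=\theta t_j\leq t_j/2$. Choose $j_0<j_1$ such that $t_{j_0}$ exceeds the diameter of $S$ and $S$ is $t_{j_1}$-separated. Choose successively sets
$$S_{j_0}\subset S_{j_0+1}\subset\cdots\subset S_{j_1}$$
so that $S_j$ is a $t_j$-separated subset of $S$ which is maximal under inclusion. Then $S_{j_0}$ is a single point, and $S_{j_1}=S$.

By maximality, each point of $S_{j+1}$ is at distance less than $t_j$ from some point of $S_j$. Choose one such point and call it the parent; for a point which already lies in $S_j$, choose the point itself. This defines a rooted tree whose $j$-th level is $S_j$, and in which every vertex before the last level has at least one child.

For $p\in S$, let $p_j\in S_j$ be its ancestor at level $j$. For $j_0\leq j<j_1$, let $b_j(p)$ be the number of children of $p_j$. We have
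$$d(p,p_j)\leq t_j+t_{j+1}+\cdots\leq 2t_j.$$
The children of $p_j$ therefore lie in $B(p,3t_j)$. They belong to $S_{j+1}$, so they are $\theta t_j$-separated. Hence
\begin{equation}\label{children}
b_j(p)\leq Q(p,a+jL).
\end{equation}

Put $b(p)=\prod_jb_j(p)$. If we descend from the root, choosing a child uniformly at random at each level, we arrive at $p$ with probability $1/b(p)$. Thus
$$\sum_{p\in S}\frac1{b(p)}=1.$$
The inequality of arithmetic and geometric means now gives $\prod_pb(p)\geq k^k$. The lemma follows from \eqref{children}, since all the remaining factors are at least $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{center}]
Multiplying the inequalities of Lemma \ref{tree} for $a=0,\ldots,L-1$, we obtain
$$\prod_{p\in S}\ \prod_{s\in\Z}Q(p,s)\geq k^{kL}.$$
So at least one of the $k$ inner products is at least $k^L$.
\end{proof}

\section{Finite Groups of Isometries}

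A finite group does not lower the dimension of the orbit space, so Perelman's theorem gives it only the bound $2^m$. Theorem \ref{general} shows that a finite group is subject to the same bound as a torus which it resembles. No assumption on the weights is needed here, because effectiveness supplies it.

\begin{Corollary}\label{finite}
For each $m$ there is a constant $C(m)$ with the following property. Let a finite group $G$ act effectively and isometrically on a complete, connected, nonnegatively curved manifold of dimension $m$, and let $1\leq r\leq m$. If there are more than $2^{m-r}$ isolated fixed points, then $G$ has an abelian subgroup of index at most $C(m)$ which is generated by fewer than $r$ elements.

In particular, if there are more than $2^{m-1}$ isolated fixed points, then $|G|\leq C(m)$.
\end{Corollary}

We will use the following classical result (see \cite[\S 36]{CR}).

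\begin{RefTheorem}[Jordan]
For each $m$ there is a constant $I(m)$ such that every finite subgroup of $O(m)$ has an abelian subgroup of index at most $I(m)$.
\end{RefTheorem}

\begin{proof}[Proof of Corollary \ref{finite}]
Put $H=H_m$. By Theorem \ref{general}, some isolated fixed point $p$ does not have $H$-rank at least $r$. An isometry of a connected manifold which fixes $p$ is determined by its differential at $p$, so $G$ acts faithfully on $T_pM$. Let $A\subset G$ be an abelian subgroup of index at most $I(m)$.

Under $A$, the space $T_pM$ is an orthogonal sum of lines, on which $A$ acts by signs, and planes, which $A$ rotates. This gives a list of at most $m$ characters. They generate the dual group $\hat A$, since the representation is faithful.

Among the characters of the planes, choose a maximal family $\chi_1,\ldots,\chi_s$ satisfying \eqref{independent}; it may be empty. By the choice of $p$ we have $s<r$. Let $\Lambda\subset\hat A$ be the subgroup generated by this family. If $\psi$ is the character of any other plane, maximality gives $\psi^a\in\Lambda$ for some $a$ with $1\leq a\leq H$. The character of a line has trivial square. Hence $\psi^{H!}\in\Lambda$ for every $\psi\in\hat A$.

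The group of $H!$-th powers in $\hat A$ is thus a subgroup of $\Lambda$, so it is generated by at most $s$ elements. Its index in $\hat A$ is at most $(H!)^m$, since $\hat A$ is generated by at most $m$ elements. As $A$ is isomorphic to $\hat A$, we may take $C(m)=I(m)\,(H!)^m$.
\end{proof}

For elementary abelian groups the statement is more direct.

\begin{Corollary}\label{elementary}
Let $\ell>H_m$ be a prime. An effective isometric action of $(\Z/\ell)^r$ on a complete, connected, nonnegatively curved manifold of dimension $m$ has at most $2^{m-r}$ isolated fixed points.
\end{Corollary}

\begin{proof}
At an isolated fixed point the tangent representation is faithful. Since $\ell$ is odd, it is a sum of planes. Their characters span the dual group, so $r$ of them are linearly independent over $\Z/\ell$. Because $\ell>H_m$, these satisfy \eqref{independent} with $H=H_m$. Now apply Theorem \ref{general}.
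\end{proof}

The action of $(\Z/\ell)^r\times\Z/2$ on the manifold of Remark \ref{sharp} has exactly $2^{m-r}$ fixed points, for arbitrarily large $\ell$. So for $r\leq m/2$ the threshold in Corollary \ref{finite} cannot be lowered. The action of $(\Z/\ell)^r$ on $(S^2)^r$ shows that Corollary \ref{elementary} is sharp when $m=2r$.

\end{document}
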